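\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[scale=.8]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem*{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ddr}{\mathrm{d}}
\newcommand{\step}[1]{\smallskip\noindent\underline{Step #1}:}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{\bf Domains of attraction for continuous-state branching processes with immigration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all the functional limits of a non-explosive continuous-state branching process with immigration (CBI) under monotone normalisations of space. A single condition on the two mechanisms is necessary and sufficient for a non-deterministic limit to exist, and no moment is required. When it holds, the normalisation of Foucart and Yuan gives convergence in the Skorokhod sense, and the limit is an extremal shot noise process or a power of a self-similar CBI. This settles the cases of infinite-mean branching and of sub-logarithmic immigration.
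\end{abstract}

\noindent{\bf Key words.} Continuous-state branching process, Immigration, Functional limit theorem, Domain of attraction, Extremal shot noise process, Mercerian theorem.

\section{Introduction and main results}

The purpose of this article is to decide which continuous-state branching processes with immigration (CBIs) satisfy a functional limit theorem at large times, and to list the possible limits. A CBI $Y$, as introduced by Kawazu and Watanabe \cite{KW}, is governed by a branching mechanism $\Psi$ and an immigration mechanism $\Phi$, whose L\'evy measure we call $\nu$. Definitions are recalled in Section \ref{sec:background}. Our only standing hypotheses are that $\Phi\not\equiv0$ and that $Y$ does not explode. In particular $b:=\Psi'(0+)$ may equal $-\infty$, and $\Psi$ may vanish identically.

When $\nu$ has a very heavy tail, $Y$ has to be normalised in a nonlinear way. One-dimensional limit theorems of this kind were obtained for Galton--Watson processes by Pakes \cite{Pakes} and, with infinite offspring mean, by Barbour and Pakes \cite{BP}. For CBIs they are due to Foucart, Ma and Yuan \cite{FMY}. Iksanov and Kabluchko \cite{IK} proved functional limit theorems for Galton--Watson processes with finite offspring mean. The limits that appear there are \emph{extremal shot noise} (ESN) processes,
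\begin{equation}\label{esn}
M_s=\sup_{0\le u\le s}\big(\xi_u-\gamma(s-u)\big),\qquad s\ge0,
\end{equation}
where $\gamma\in\R$ and $\sum\delta_{(u,\xi_u)}$ is a Poisson point process with intensity $\ddr u\times\mu(\ddr x)$. In this article $\mu(\ddr x):=\ddr x/x^2$ on $(0,\infty)$, and \eqref{esn} is called an $\mathrm{ESN}(\gamma,\mu)$. For $\gamma=0$ it is an extremal process.

Our starting point is the main theorem of Foucart and Yuan \cite{FY}. Suppose that $b>-\infty$ and that
\begin{center}
$(\HH)$\quad $x\mapsto x\Phi(e^{-x})$ is regularly varying at $\infty$ and equivalent to a non-decreasing function,
\end{center}
and let $c\in(0,\infty]$ be the limit of $x\Phi(e^{-x})$. They prove that
\begin{equation}\label{conv}
\left(\frac{1}{t\Phi(1/Y_{st})},s\ge0\right)\underset{t\to\infty}{\Longrightarrow}(M_s,s\ge0)
\end{equation}
with $M$ an $\mathrm{ESN}(b/c,\mu)$. They leave open the case $b=-\infty$ and the \emph{Sub-log case} $c=0$. For lighter immigration and \emph{linear} normalisations, the convergence of Galton--Watson processes with immigration was characterised in \cite[Theorem 2.3]{KW}, see also \cite{MPU}, and sufficient conditions for CBIs are given in \cite[Proposition 1]{FY}.

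We give a necessary and sufficient condition for \eqref{conv}, valid for all mechanisms. We also show that when it fails, no other monotone normalisation produces a non-deterministic limit.

\smallskip
\textbf{Notation.} We write $\mathbb D$ for the space of real c\`adl\`ag functions on $[0,\infty)$ with Skorokhod's $J_1$ topology, and $\Longrightarrow$ for weak convergence in $\mathbb D$. The process $Y$ starts from an arbitrary fixed $y\ge0$, and its law is $\PP_y$. We set $1/0=\infty$, $1/\infty=0$, $\Phi(\infty)=\lim_{q\to\infty}\Phi(q)$ and $\bar\nu(x)=\nu((x,\infty))$. The letter $T$ always denotes a standard exponential variable independent of everything else. If $\Psi\not\equiv0$, we fix $\lambda_0>0$ such that $\Psi$ has no zero in $(0,\lambda_0]$. For regular variation we refer to \cite{BGT}.

\medskip
Let $v_t(\lambda)$ solve $\partial_tv_t(\lambda)=-\Psi(v_t(\lambda))$ with $v_0(\lambda)=\lambda$. For $\lambda>0$ and $s\ge0$, put
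\[
\lambda_s:=v_{s/\Phi(\lambda)}(\lambda),\qquad k_\lambda(s):=\frac{\Phi(\lambda)}{\Phi(\lambda_s)} .
\]
Our condition depends on two parameters, $\alpha\in[0,1]$ and $\gamma\in\R$.

\begin{assumption}[$\HH_{\alpha,\gamma}$]
The function $\Phi$ is regularly varying at $0$ with index $\alpha$ and, for all small enough $s>0$,
\[
k_\lambda(s)\underset{\lambda\to0}{\longrightarrow}1+\gamma s .
\]
\end{assumption}

We first translate it in terms of $\Psi$ and $\Phi$.

\begin{proposition}\label{prop}
Let $\Phi$ be regularly varying at $0$ with index $\alpha$.
\begin{itemize}
\item[(i)] If $\alpha>0$, then $\HH_{\alpha,\gamma}$ holds if and only if $\Psi(q)/(q\Phi(q))\to\gamma/\alpha$ as $q\to0$. This forces $b=0$ and $\gamma\ge0$.
\item[(ii)] If $\alpha=0$ and $\gamma\ne0$, then $\HH_{0,\gamma}$ holds if and only if $\Psi\not\equiv0$ and
\[
\Phi(\lambda)\int_\lambda^{\lambda_0}\frac{\ddr q}{\Psi(q)}\underset{\lambda\to0}{\longrightarrow}\frac1\gamma .
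\]
\item[(iii)] If $\alpha=0$, then $\HH_{0,0}$ holds if and only if, for every $\kappa>1$,
\[
\Phi(\lambda)\int_\lambda^{\Phi^{-1}(\kappa\Phi(\lambda))}\frac{\ddr q}{|\Psi(q)|}\underset{\lambda\to0}{\longrightarrow}\infty .
\]
\end{itemize}
\end{proposition}

To each admissible pair of parameters we attach a process $M^{\alpha,\gamma}$ started from $0$:
\begin{itemize}
\item for $\gamma\in\R$, $M^{0,\gamma}$ is an $\mathrm{ESN}(\gamma,\mu)$;
\item for $\alpha\in(0,1]$ and $\gamma\ge0$, $M^{\alpha,\gamma}:=X^\alpha$, where $X$ is a CBI with branching mechanism $\frac\gamma\alpha q^{1+\alpha}$ and immigration mechanism $q^\alpha$.
\end{itemize}
The only deterministic one is $M^{1,0}_s=s$.

\begin{theorem}\label{thm:direct}
Under $\HH_{\alpha,\gamma}$, the convergence \eqref{conv} holds with $M=M^{\alpha,\gamma}$. It remains true when $\Phi$ is replaced by any positive continuous increasing function $F$ equivalent to $\Phi$ at $0$.
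\end{theorem}

Our main result is the converse, for arbitrary monotone normalisations.

\begin{theorem}\label{thm:main}
For a non-explosive $\mathrm{CBI}(\Psi,\Phi)$ with $\Phi\not\equiv0$, the following are equivalent.
\begin{itemize}
\item[(a)] $\HH_{\alpha,\gamma}$ holds for some $(\alpha,\gamma)\ne(1,0)$.
\item[(b)] The convergence \eqref{conv} holds for some non-deterministic process $M$.
\item[(c)] $1/(t\Phi(1/Y_t))$ converges in law to a finite non-constant random variable.
\item[(d)] There are non-decreasing functions $g_t:[0,\infty)\to\R$ and a non-deterministic c\`adl\`ag process $Z$ such that $g_t(Y_{st})\to Z_s$ in law as $t\to\infty$, for $s=0$ and for almost every $s>0$.
\end{itemize}
Moreover, if the convergence in {\rm(d)} holds in $\mathbb D$, then $(Z_s,s>0)$ has the finite-dimensional laws of $(h(M^{\alpha,\gamma}_s),s>0)$ for some non-decreasing function $h$.
\end{theorem}

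\begin{remark}
Condition (d) involves only one-dimensional laws. It holds as soon as $(g_t(Y_{st}),s\ge0)$ converges to a non-deterministic c\`adl\`ag process, either in $\mathbb D$ or in the finite-dimensional sense. The time $s=0$ cannot be dropped from (d), as a positive recurrent $Y$ with $g_t(x)=x$ shows.
\end{remark}

\begin{remark}
The processes $M^{\alpha,\gamma}$ have distinct laws, see Section \ref{sec:limits}. Hence \eqref{conv} holds with an $\mathrm{ESN}(\gamma,\mu)$ limit \emph{if and only if} $\HH_{0,\gamma}$ holds. The implication (c)$\Rightarrow$(a) is a Mercerian statement, in the spirit of the converse part of the Darling--Kac theorem \cite{DK}.
\end{remark}

For a finite mean, the optimal replacement of $\HH$ is the following.

\begin{corollary}\label{cor}
Let $b\in\R$ and $f(x):=\Phi(e^{-x})$. Consider the two conditions, as $x\to\infty$,
\[
{\rm(L)}\quad xf(x)\to c\in(0,\infty),\qquad\qquad{\rm(B)}\quad f\big(x+1/f(x)\big)\sim f(x).
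\]
The convergence \eqref{conv} holds with an $\mathrm{ESN}(b/c,\mu)$ limit under {\rm(L)}, and with an $\mathrm{ESN}(0,\mu)$ limit under {\rm(B)}. If $b\ne0$ and neither condition holds, then {\rm(d)} fails.
\end{corollary}

Condition (B) means that $1/f$ is slowly varying in Beurling's sense \cite[Section 2.11]{BGT}. It holds when $f$ is regularly varying and $xf(x)\to\infty$, so Corollary \ref{cor} contains the theorem of \cite{FY}. In the examples below we use that $\Phi(1/x)\sim\bar\nu(x)$ at $\infty$ whenever $\bar\nu$ is slowly varying.

\begin{example}[Finite mean]
If $\bar\nu(e^x)=x^{-1/2}(3+\sin\ln x)$ for large $x$, then (B) holds and $\HH$ does not.

In the other direction, let $\nu=\sum_{n\ge1}2^{-n}\nu_n$, where $\nu_n$ is the image of the uniform law on $[4^n,4^n+n]$ by $x\mapsto e^x$. Then $\Phi$ is slowly varying and $xf(x)\to\infty$. However, $f$ is roughly halved on $[4^n,4^n+n]$, while $1/f(4^n)$ is of order $2^n$. So (B) fails, and there is no non-deterministic limit when $b\ne0$.
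\end{example}

\begin{example}[Infinite mean]
Take Neveu's mechanism $\Psi(q)=q\ln q$, for which $b=-\infty$, and suppose that $\bar\nu(x)\sim c\,(\ln\ln x)^{-\delta}$ with $c,\delta>0$. For $\delta=1$, Proposition \ref{prop}-(ii) gives $\gamma=-1/c$, so that
\[
\Big(\frac1t\ln\ln(e+Y_{st}),s\ge0\Big)\underset{t\to\infty}{\Longrightarrow}\Big(\sup_{u\le s}\,(c\,\xi_u+s-u),s\ge0\Big).
\]
For $\delta<1$, \eqref{conv} holds with an extremal limit. For $\delta>1$, (d) fails.
\end{example}

\begin{example}[Sub-log case]
Suppose that $x\Phi(e^{-x})\to0$. If $b\ne0$, finite or not, then $\Phi(\lambda)\int_\lambda^{\lambda_0}\ddr q/|\Psi(q)|\to0$. This rules out the three cases of Proposition \ref{prop}, so that no monotone normalisation gives a non-deterministic limit.

The critical case is different, and the remark in \cite{FY} that \eqref{conv} fails in the Sub-log case should be restricted to $b\ne0$. For $\Psi(q)=q^2$, every slowly varying $\Phi$ satisfies $\HH_{0,0}$. For $\Psi(q)\sim q/\ln(1/q)$ at $0$ and $\bar\nu(x)\sim c/(\ln x)^2$, the limit is an $\mathrm{ESN}(2/c,\mu)$. Its slope is non-zero although $b=0$ and $\nu$ has a log moment.
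\end{example}

For subordinators, that is $\Psi\equiv0$, one has $k_\lambda\equiv1$, and the assumption reduces to the regular variation of $\Phi$. In particular $\HH$ can be replaced by slow variation in \cite[Theorem 2-(ii)]{FY}, as Kasahara's theorem \cite{Kas} on sums with slowly varying tails leads one to expect.

Our classification concerns the time scale $s\mapsto st$ and normalisations that do not depend on $s$. We do not study centrings depending on $s$, nor nonlinear changes of time.

\section{Background on CBIs and on the limiting processes}\label{sec:background}

\subsection{Continuous-state branching processes with immigration}

We refer to \cite{KW,Li}. The mechanisms are
\[
\Psi(q)=a_0q+\frac{\sigma^2}2q^2+\int_0^\infty\big(e^{-qx}-1+qx\mathbf 1_{\{x\le1\}}\big)\pi(\ddr x),\qquad
\Phi(q)=\beta q+\int_0^\infty(1-e^{-qx})\nu(\ddr x),
\]
with $a_0\in\R$, $\sigma,\beta\ge0$, $\int(1\wedge x^2)\pi(\ddr x)<\infty$ and $\int(1\wedge x)\nu(\ddr x)<\infty$. Non-explosion means that $\int_0^\epsilon\ddr q/|\Psi(q)|=\infty$ for all $\epsilon>0$. Then $Y$ is a Feller process on $[0,\infty)$, and
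\begin{equation}\label{laplace}
\PP_y(Y_t\le T/\lambda)=\E_y[e^{-\lambda Y_t}]=e^{-yv_t(\lambda)-r_t(\lambda)},\qquad r_t(\lambda):=\int_0^t\Phi(v_u(\lambda))\,\ddr u .
\end{equation}
Both $v_t(\lambda)$ and $r_t(\lambda)$ increase with $\lambda$, the map $t\mapsto v_t(\lambda)$ is monotone, and
\begin{equation}\label{cocycle}
v_{t+u}(\lambda)=v_u(v_t(\lambda)),\qquad r_{t+u}(\lambda)=r_t(\lambda)+r_u(v_t(\lambda)).
\end{equation}
The law of $Y_t$ is infinitely divisible. Under $\PP_y$ it is the convolution of its law under $\PP_0$ with the law at time $t$ of a branching process without immigration started from $y$. Hence $Y_t$ is stochastically non-decreasing in $y$ and, under $\PP_0$, also in $t$.

If $b<0$, then $\Psi(q)\le-c_0q$ on $[0,\lambda_0]$ for some $c_0>0$, so that
\begin{equation}\label{super}
v_t(\lambda)\ge\min(\lambda_0,\lambda e^{c_0t}).
\end{equation}
If $b\ge0$, then $\Psi(q)/q$ is a Bernstein function. We allow Bernstein functions to be positive at $0+$. They are smooth, concave and non-decreasing on $(0,\infty)$, and their class is closed under finite pointwise limits \cite[Chapter 3]{SSV}. In particular, for $b\ge0$,
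\begin{equation}\label{sub}
\Psi(q)/q\ \text{ is non-decreasing},\qquad \Psi(q)/q^2\ \text{ is non-increasing}.
\end{equation}
We shall also use that an infinitely divisible law is a point mass if its support is bounded, and has no atom if its L\'evy measure is infinite \cite[Corollary 24.4 and Theorem 27.4]{Sato}.

\subsection{The limiting processes}\label{sec:limits}

Each $M=M^{\alpha,\gamma}$ is a Feller process on $[0,\infty)$. For $z\ge0$, $s>0$ and $x>\max(0,-\gamma s)$, its transition probabilities satisfy
\begin{equation}\label{dual}
\PP_z(M_s\le xT^\alpha)=\PP\big(z\le(x+\gamma s)T^\alpha\big)\exp\Big(-\int_0^s\frac{\ddr u}{x+\gamma u}\Big).
\end{equation}
For $\alpha=0$ these facts are \cite[Theorem 2.1]{FYesn}. For $\alpha>0$, \eqref{dual} is \eqref{laplace} for $X$ at $\lambda=x^{-1/\alpha}$.

Let $z=0$ and $(\alpha,\gamma)\ne(1,0)$. Then $M_s$ has no atom for $s>0$. This is explicit if $\alpha=0$, and otherwise $X_s$ has no drift and an infinite L\'evy measure. The law of $M_1$ determines the parameters. Indeed its support starts at $\max(0,-\gamma)$, and the tail of $T^\alpha/M_1$ at $w$ is $(1+\gamma w)_+^{-1/\gamma}$, read as $e^{-w}$ if $\gamma=0$. So for $\gamma\ge0$ and $p>0$, $\E[M_1^{-p}]$ is finite if and only if $p\gamma<1$. This identifies $\gamma$ in all cases. Then $\Gamma(1+\alpha p)\E[M_1^{-p}]$ depends only on $\gamma$ and $p$, which identifies $\alpha$.

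\subsection{Heuristics}

By \eqref{laplace}, comparing $Y_t$ with the random level $T/\lambda$ amounts to moving $\lambda$ along the flow $v$ and killing it at rate $\Phi$. Assumption $\HH_{\alpha,\gamma}$ says that the coordinate $1/\Phi$ moves at asymptotic speed $\gamma$, which is what \eqref{dual} expresses. Theorem \ref{thm:direct} thus follows from the convergence of semigroups, with no need for generators.

For the converse, we first reduce (d) to the convergence of $G(Y_t)/t$ for one unknown function $G$. The main difficulty is to show that $G$ is regularly varying. Testing against $T/\lambda$, a device borrowed from \cite{DK}, shows that otherwise some CBI would be self-similar in a coordinate that is not a power. Lemma \ref{lem:rigid} excludes this by a recursion between moments, akin to those satisfied by entrance laws of self-similar Markov processes \cite{BY}. The linear form of $k_\lambda$ then comes from the functional equation that Balkema and de Haan \cite{BdH} found for residual lifetimes.

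\section{Proofs}

\subsection{Proof of Proposition \ref{prop}}

\begin{lemma}\label{lem:extend}
Under $\HH_{\alpha,\gamma}$, $k_\lambda(s)\to1+\gamma s$ locally uniformly on $\{s\ge0:1+\gamma s>0\}$.
\end{lemma}

\begin{proof}
Each $k_\lambda$ is monotone, so pointwise convergence on an interval is locally uniform. Suppose that convergence holds on $[0,s_0]$, and at a point $s$ with $1+\gamma s>0$. Then $\lambda_s\to0$. By \eqref{cocycle}, for $0\le w<s_0(1+\gamma s)$,
\[
k_\lambda(s+w)=k_\lambda(s)\,k_{\lambda_s}\big(w/k_\lambda(s)\big)\longrightarrow1+\gamma(s+w).
\]
Finitely many such steps reach any point of the stated set.
\end{proof}

(i) If $b<0$, then $\Psi(q)/(q\Phi(q))\to-\infty$, and \eqref{super} gives $\lambda_s/\lambda\to\infty$, whence $k_\lambda(s)\to0$. Both conditions fail in this case.

Let $b\ge0$, and put $d(q):=\Psi(q)/(q\Phi(q))$ and $w(s):=\lambda/\lambda_s\ge1$. Then $(\ln w)'(s)=d(\lambda_s)/k_\lambda(s)$, which lies between $d(\lambda)/w(s)$ and $d(\lambda)$ by \eqref{sub}. Hence
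\[
s\,d(\lambda)/w(s)\le\ln w(s)\le s\,d(\lambda).
\]
Under $\HH_{\alpha,\gamma}$ we have $w(s)\to(1+\gamma s)^{1/\alpha}$, and letting $s\to0$ afterwards gives $d(\lambda)\to\gamma/\alpha$. Conversely, suppose that $d(\lambda)\to\gamma/\alpha$. Then $w$ stays bounded on $[0,1]$, so that $k_\lambda\sim w^\alpha$ uniformly there. Thus $(w^\alpha)'\to\gamma$ uniformly, and $k_\lambda(s)\to1+\gamma s$. Finally, since $d\ge0$ has a finite limit, $\gamma\ge0$ and $b=0$.

\smallskip
(ii) Both conditions imply $\Psi\not\equiv0$. Let $U(\lambda):=\int_\lambda^{\lambda_0}\ddr q/\Psi(q)$, on the largest open interval starting at $0$ where $\Psi\ne0$. The flow stays in this interval, and $U(\lambda_s)=U(\lambda)+s/\Phi(\lambda)$. If $\Phi U\to1/\gamma$ and $1+\gamma s>0$, then $U(\lambda_s)\sim(1+\gamma s)U(\lambda)$. So $\lambda_s\to0$ and $k_\lambda(s)\sim U(\lambda_s)/U(\lambda)\to1+\gamma s$.

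Conversely, assume $\HH_{0,\gamma}$ and fix a small $s>0$. Given $\epsilon>0$, there is $\delta>0$ such that for $\lambda\le\delta$,
\[
\Big|\frac1{\Phi(\lambda_s)}-\frac1{\Phi(\lambda)}-\gamma\big(U(\lambda_s)-U(\lambda)\big)\Big|\le\epsilon\big(U(\lambda_s)-U(\lambda)\big).
\]
The map $\lambda\mapsto\lambda_s$ is continuous, has no fixed point and tends to $0$ with $\lambda$. Every small $\lambda$ is therefore joined to a fixed compact subset of the interval by finitely many steps of this map, all starting in $(0,\delta]$. Take images if $\gamma<0$, and preimages if $\gamma>0$. Summing over these steps gives $|1/\Phi(\lambda)-\gamma U(\lambda)|\le\epsilon|U(\lambda)|+O(1)$. As $|U(\lambda)|\to\infty$, we get $\Phi U\to1/\gamma$.

\smallskip
(iii) The integral is the time that the flow needs to travel between two points at which the values of $\Phi$ differ by the factor $\kappa$. So the condition holds for all $\kappa>1$ if and only if $k_\lambda(s)\to1$ for all $s>0$. By Lemma \ref{lem:extend}, this is $\HH_{0,0}$. \qed

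\subsection{Proof of Theorem \ref{thm:direct}}

The function $F_0(q):=\Phi(q)+q^2$ is equivalent to $\Phi$ at $0$, and $g^0_t(x):=1/(tF_0(1/x))$ is an increasing homeomorphism of $[0,\infty)$. Hence $M^t_s:=g^0_t(Y_{st})$ is a Feller process on $[0,\infty)$. Let $(P^t_s)$ be its semigroup and $(P_s)$ that of $M=M^{\alpha,\gamma}$.

Fix $s>0$ and $x>\max(0,-\gamma s)$, and define $\lambda=\lambda(t)$ by $t\Phi(\lambda)=1/x$. By Lemma \ref{lem:extend}, uniformly in $u\in[0,s]$,
\[
\frac1{t\Phi(v_{ut}(\lambda))}=x\,k_\lambda(u/x)\underset{t\to\infty}{\longrightarrow}x+\gamma u .
\]
Together with the regular variation of $\Phi$, this gives
\[
r_{st}(\lambda)\to\int_0^s\frac{\ddr u}{x+\gamma u},\qquad g^0_t(T/\lambda)\to xT^\alpha,\qquad g^0_t\big(T/v_{st}(\lambda)\big)\to(x+\gamma s)T^\alpha .
\]
Start $M^t$ from $z_t$, where $z_t\to z\in[0,\infty]$. Identity \eqref{laplace} reads
\[
\PP\big(M^t_s\le g^0_t(T/\lambda)\big)=\PP\big(z_t\le g^0_t(T/v_{st}(\lambda))\big)\,e^{-r_{st}(\lambda)} .
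\]
Let $M'\in[0,\infty]$ be a subsequential limit in law of $M^t_s$. Then $\PP(M'\le xT^\alpha)$ equals the right-hand side of \eqref{dual}, for all but countably many $x>\max(0,-\gamma s)$.

This determines the law of $M'$. If $\alpha>0$, it gives the Laplace transform of $(M')^{1/\alpha}$. If $\alpha=0$, it gives the distribution function of $M'$; note that for $\gamma<0$ the right-hand side of \eqref{dual} vanishes as $x\downarrow-\gamma s$. So $M'$ has the law of $M_s$ under $\PP_z$ when $z<\infty$, and $M'=\infty$ when $z=\infty$.

Thus, for $h\in C_0([0,\infty))$, we have $P^t_sh(z_t)\to P_sh(z)$ whenever $z_t\to z\in[0,\infty]$, with $P_sh(\infty):=0$. By compactness, $P^t_sh\to P_sh$ uniformly. For Feller processes, strong convergence of the semigroups at each time and convergence of the initial laws imply weak convergence in the Skorokhod space \cite[Theorem 19.25]{Kal}. Since $g^0_t(y)\to0$, we obtain $M^t\Longrightarrow M$.

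Finally let $F$ be as in the statement, for instance $F=\Phi$. For each $\epsilon>0$ there is $C$ such that $|1/F(1/x)-1/F_0(1/x)|\le\epsilon/F_0(1/x)+C$ for all $x\ge0$. Hence
\[
\sup_{s\le S}\Big|\frac1{tF(1/Y_{st})}-M^t_s\Big|\le\epsilon\sup_{s\le S}M^t_s+\frac Ct .
\]
The supremum on the right is tight, so the left-hand side tends to $0$ in probability. \qed

\subsection{Preparatory results for the converse}

\subsubsection{Reduction to one normalising function}

\begin{lemma}\label{lem:reduce}
Under {\rm(d)}, there are an increasing homeomorphism $G$ of $[0,\infty)$ and a non-constant random variable $\zeta\in[0,\infty)$ such that
\begin{equation}\label{G}
G(Y_t)/t\underset{t\to\infty}{\longrightarrow}\zeta\quad\text{in law under }\PP_0 .
\end{equation}
\end{lemma}

\begin{proof}
Note that $Z_0=\lim g_t(y)$ is a constant and that $Y$ is not deterministic. Below, $I$ denotes an initial interval of $[0,\infty)$.

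\step{1} $Y_t\to\infty$ in probability. By \eqref{laplace} it suffices to show that $r_\infty(1)=\infty$. Suppose the contrary. Then $\Psi>0$ on $(0,\infty)$, and $Y_t$ converges in law to the infinitely divisible law with Laplace exponent $r_\infty(\theta)=\int_0^\theta\Phi/\Psi$. We claim that
\begin{equation}\label{cauchy}
\sup_I|\PP_y(Y_t\in I)-\PP_y(Y_{t'}\in I)|\to0\quad\text{as }t,t'\to\infty .
\end{equation}

If $\int^\infty\ddr q/\Psi(q)<\infty$, then $v_t(\infty)\to0$. For $t'\ge t$, the variable $Y_{t'}$ is the sum of a copy of $Y_t$ under $\PP_0$ and of the descendants of $Y_{t'-t}$. The latter vanish with probability $\E_y[e^{-v_t(\infty)Y_{t'-t}}]$, which tends to $1$ by tightness. This gives \eqref{cauchy}.

If $\int^\infty\ddr q/\Psi(q)=\infty$, let $a$ be the limit at $\infty$ of the non-increasing function $\Phi/\Psi$. It is the drift of the limiting law. The function $\Phi-a\Psi$ is concave and non-negative, hence non-decreasing. It is not identically $0$, since otherwise both mechanisms would be linear and $Y$ deterministic. Therefore $r_\infty(\theta)-a\theta\to\infty$. The limiting law thus has an infinite L\'evy measure, hence no atom, and \eqref{cauchy} follows from P\'olya's theorem.

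By \eqref{cauchy}, $Z_s$ has the same law for almost all $s$. By right-continuity $Z\equiv Z_0$, which contradicts (d).

\step{2} choice of a level. By Step 1, $Z_s\ge Z_0$ a.s.\ for almost every $s$, hence for every $s$. Some $Z_{s_0}$ is non-constant. Choose $z$ such that $\PP(Z_{s_0}<z)>0$, $\PP(Z_{s_0}>z)>0$, and $\PP(Z_s=z)=0$ for almost every $s$. Then $z>Z_0$. Put $I_t:=\{x:g_t(x)\le z\}$ and $\phi(s):=\PP(Z_s\le z)$. By right-continuity, $\phi(0+)=1$ and $0<\phi<1$ on an interval. Moreover $\PP_y(Y_{st}\in I_t)\to\phi(s)$ for almost every $s$.

Stochastic monotonicity and the Markov property give
\[
\PP_0(Y_{u+h}\in I)-\PP_0(Y_h<y)\le\PP_y(Y_u\in I)\le\PP_0(Y_u\in I).
\]
Here $\PP_0(Y_h<y)\to0$ as $h\to\infty$, and $u\mapsto\PP_0(Y_u\in I)$ is non-increasing. So, after modification on a null set, $\phi$ is non-increasing, and $\PP_0(Y_{st}\in I_t)\to\phi(s)$ at its continuity points.

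\step{3} construction of $G$. Let $\kappa>1$. As $\phi$ is not constant, there are continuity points $s$ and $\kappa s$ with $\phi(\kappa s)<\phi(s)$. For $t$ large and all $t'\ge\kappa t$,
\[
\PP_0(Y_{st'}\in I_t)\le\PP_0(Y_{\kappa st}\in I_t)<\PP_0(Y_{st'}\in I_{t'}),
\]
so that $I_t\subsetneq I_{t'}$. Applying this twice, $\sup I_t<\sup I_{t'}$ for $t$ large and $t'\ge\kappa^2t$. Also $\sup I_t\to\infty$ by Step 1.

We may thus choose $t_n\uparrow\infty$ with $t_{n+1}/t_n\to1$ such that $a_n:=\sup I_{t_n}$ increases strictly to $\infty$. Let $G$ be piecewise linear, with $G(0)=0$ and $G(a_n)=t_n$. For $t\in[t_n,t_{n+1}]$ we have $I_{t_n}\subset\{G\le t\}\subset I_{t_{n+2}}$. Hence $\PP_0(G(Y_{st})\le t)\to\phi(s)$ at continuity points. This is \eqref{G}, where $\PP(\zeta\le1/s)=\phi(s)$ at these points.
\end{proof}

\subsubsection{Subsequential limits of the normalising function}

In this subsection \eqref{G} is assumed and we work under $\PP_0$.

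\begin{lemma}\label{lem:doubling}
One has $\limsup_{x\to\infty}G(2x)/G(x)<\infty$.
\end{lemma}

\begin{proof}
Suppose that $y_n\to\infty$ and $G(2y_n)/G(y_n)\to\infty$. Fix $c\in\{1/2,1\}$, and put $t_n:=G(cy_n)$ and $A:=G^{-1}$. For each $s>0$, \eqref{G} gives $\PP_0(Y_{st_n}>2y_n)\to0$. Every subsequential limit of $Y_{st_n}/y_n$ is therefore bounded and infinitely divisible, hence constant.

Choose $0<z_1<z_2$ with $\PP(\zeta<z_1)>0$ and $\PP(\zeta>z_2)>0$. For $i=1,2$, the variable $Y_{st_n}$ lies on each side of $A(z_ist_n)$ with probability bounded away from $0$. So $(Y_{st_n}-A(z_ist_n))/y_n\to0$ in probability, and $(A(z_2st_n)-A(z_1st_n))/y_n\to0$ for every $s$. Since $A$ is monotone and $A(t_n)=cy_n$, we get $A(st_n)/y_n\to c$ for every $s$. Thus $Y_{st_n}/y_n\to c$ in probability, that is
\begin{equation}\label{flat}
r_{sG(cy_n)}(\theta/y_n)\to c\,\theta\qquad\text{for all }s,\theta>0 .
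\end{equation}

Now put $t'_n:=G(y_n/2)$, $t''_n:=G(y_n)$ and $w_n:=v_{t'_n}(1/y_n)$. By \eqref{cocycle} and \eqref{flat},
\[
r_{t'_n}(w_n)=r_{2t'_n}(1/y_n)-r_{t'_n}(1/y_n)\to0 .
\]
By \eqref{flat} again, this forces $y_nw_n\to0$, and then $r_{t''_n}(w_n)\to0$. Hence
\[
r_{t''_n}(1/y_n)\le r_{t'_n+t''_n}(1/y_n)=r_{t'_n}(1/y_n)+r_{t''_n}(w_n)\to1/2 .
\]
But the left-hand side tends to $1$ by \eqref{flat}, a contradiction.
\end{proof}

By Lemma \ref{lem:doubling} and Helly's theorem, any sequence tending to $\infty$ has a subsequence $(y_n)$ such that $G(xy_n)/G(y_n)\to K(x)$ at the continuity points of $K$, where
\begin{equation}\label{K}
K:(0,\infty)\to(0,\infty)\text{ is non-decreasing and right-continuous, and }\sup_{x>0}\frac{K(2x)}{K(x)}<\infty .
\end{equation}

\begin{lemma}\label{lem:limit}
If such a limit $K$ is not constant, there are $\bar\Phi$ and $\bar\Psi$ such that $\bar\Phi$ and $\bar\Psi(q)/q$ are Bernstein functions, and the associated functions $\bar v,\bar r$ satisfy
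\begin{equation}\label{key}
e^{-\bar r_s(\theta)}=\PP\big(s\zeta\le K(T/\theta)\big)\qquad\text{for all }s,\theta>0 .
\end{equation}
\end{lemma}

\begin{proof}
Call $u(s,\theta)$ the right-hand side of \eqref{key}, and note that $u(0+,\theta)=1$. Put $t_n:=G(y_n)$. The mechanisms $\Psi_n(q):=t_ny_n\Psi(q/y_n)$ and $\Phi_n(q):=t_n\Phi(q/y_n)$ correspond to
\[
v^n_s(\theta)=y_nv_{st_n}(\theta/y_n),\qquad r^n_s(\theta)=r_{st_n}(\theta/y_n).
\]
By \eqref{laplace} and \eqref{G}, for each $\theta$ and all but countably many $s$,
\[
e^{-r^n_s(\theta)}=\PP_0\Big(\frac{G(Y_{st_n})}{t_n}\le\frac{G(Ty_n/\theta)}{G(y_n)}\Big)\longrightarrow u(s,\theta).
\]

We have $u(\cdot,2)\le u(\cdot,1)$, and these functions are not equal almost everywhere. Otherwise the ordered variables $K(T/2)/\zeta\le K(T)/\zeta$ would have the same law. They would then be a.s.\ equal and, as $\PP(\zeta>0)>0$, $K$ would be constant.

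Suppose that $b<0$. By \eqref{super}, $v^n_\epsilon(1)\ge2$ for large $n$, so that $r^n_{s+\epsilon}(1)\ge r^n_s(2)$ by \eqref{cocycle}. Letting $n\to\infty$ and then $\epsilon\to0$ gives $u(\cdot,1)\le u(\cdot,2)$ almost everywhere, which was just excluded.

Suppose that $b\ge0$ and that $\Psi_n(1)\to\infty$ along a subsequence. Then $v^n_\epsilon(2)\le1$ for large $n$, so that $r^n_s(2)\le r^n_\epsilon(2)+r^n_s(1)$. The same limits lead to the same contradiction.

Hence $b\ge0$ and $\Psi_n(1)\le C$ for some $C$. By \eqref{sub}, $v^n_s(1)\ge e^{-Cs}$, and concavity gives $r^n_s(1)\ge se^{-Cs}\Phi_n(1)$. So $\Phi_n(1)$ is bounded too. Along a subsequence, the Bernstein functions $\Phi_n$ and $\Psi_n(q)/q$ therefore converge locally uniformly on $(0,\infty)$, with locally bounded derivatives. Call the limits $\bar\Phi$ and $\bar\Psi(q)/q$. Then $v^n\to\bar v$ and $r^n\to\bar r$. This gives \eqref{key} for almost every $s$, and then for every $s$, because one side is continuous and the other monotone.
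\end{proof}

\subsubsection{A rigidity lemma}

\begin{lemma}\label{lem:rigid}
Let $\zeta\in[0,\infty)$ satisfy $\PP(\zeta>0)>0$, and let $K$ be a non-constant function satisfying \eqref{K}. Suppose that \eqref{key} holds with $\bar\Phi$ and $\bar\Psi(q)/q$ Bernstein functions. Then $K(x)=K(1)x^\alpha$, where $\alpha\in(0,1]$ depends only on the law of $\zeta$.
\end{lemma}

\begin{proof}
Put $W_\theta:=K(T/\theta)$ and $u(s,\theta):=e^{-\bar r_s(\theta)}$, so that $u(\cdot,\theta)$ is the tail of $W_\theta/\zeta$. Since $\PP(\zeta>0)>0$, we have $\bar\Phi>0$. The function $\bar\Psi$ satisfies \eqref{sub}, and is either identically zero or positive on $(0,\infty)$.

\step{1} $\E[\zeta^{-\epsilon}]<\infty$ for some $\epsilon\in(0,1)$. Fix $\eta>0$ with $e^{-2\eta}>\PP(\zeta=0)$. By \eqref{K}, the variables $W_\theta/K(1/\theta)$, $\theta>0$, are tight in $(0,\infty)$. So there are $0<c<C$ such that, for all $\theta$,
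\[
\bar r_{cK(1/\theta)}(\theta)\le\eta,\qquad\bar r_{CK(1/\theta)}(\theta)\ge2\eta .
\]
Define $\tau(\theta)$ by $\bar r_{\tau(\theta)}(\theta)=\eta$, and put $\theta':=\bar v_{\tau(\theta)}(\theta)$. By \eqref{cocycle}, $\bar r_{\tau(\theta)+\tau(\theta')}(\theta)=2\eta$. Hence $\tau(\theta')\le CK(1/\theta)\le(C/c)\tau(\theta)$. Iterating, $s\mapsto\bar r_s(1)$ reaches $n\eta$ by a time $O((C/c)^n)$. Thus the tail of $W_1/\zeta$ decays at least like a negative power, and the claim follows.

\step{2} a recursion for the moments of $W_\theta$. Put
\[
m_p(\theta):=\E[W_\theta^p]=\theta\int_0^\infty e^{-\theta x}K(x)^p\,\ddr x .
\]
This is finite for $p\ge0$ by \eqref{K}. The density $-\partial_su$ of $W_\theta/\zeta$ is bounded by $\bar\Phi(\theta)$. So for $-1<p<0$, the product $\E[(W_\theta/\zeta)^p]=m_p(\theta)\E[\zeta^{-p}]$ is finite, and so are both factors. Consequently $m_p(\theta)$ and $m_p'(\theta):=\partial_\theta m_p(\theta)$ are real-analytic in $p\in(-1,\infty)$.

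Differentiating $\bar r_{h+s}(\theta)=\bar r_h(\theta)+\bar r_s(\bar v_h(\theta))$ at $h=0$ gives
\[
-\partial_su=\bar\Phi u+\bar\Psi\,\partial_\theta u .
\]
As $\partial_su\le0$ and $\partial_\theta u\le0$, this shows that $|\bar\Psi\,\partial_\theta u|\le\bar\Phi u$. We may therefore multiply by $s^p$, for $-1<p<\epsilon-1$, integrate in $s$, and exchange the integral with $\partial_\theta$. Using $\int_0^\infty s^pu\,\ddr s=m_{p+1}\E[\zeta^{-p-1}]/(p+1)$, we find
\begin{equation}\label{rec}
\bar\Phi\,m_{p+1}+\bar\Psi\,m'_{p+1}=\chi(p)\,m_p,\qquad\text{where }\chi(p):=\frac{(p+1)\E[\zeta^{-p}]}{\E[\zeta^{-p-1}]}>0 .
\end{equation}
For each $\theta$, the ratio $(\bar\Phi m_{p+1}+\bar\Psi m'_{p+1})/m_p$ is real-analytic in $p\in(-1,\infty)$. Hence $\chi$ has a real-analytic extension to $(-1,\infty)$, determined by the law of $\zeta$, and the recursion in \eqref{rec} holds for all $p>-1$ and $\theta>0$.

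\smallskip
Our next aim is to find a positive function $\omega$ such that
\begin{equation}\label{scale}
\text{the law of }W_\theta/\omega(\theta)\text{ does not depend on }\theta .
\end{equation}
If $\bar\Psi\equiv0$, then $\bar\Phi(\theta)W_\theta/\zeta$ is standard exponential. So $\bar\Phi(\theta)^pm_p(\theta)$ does not depend on $\theta$ for $p$ near $0$, and \eqref{scale} holds with $\omega=1/\bar\Phi$.

In Steps 3 and 4 we assume $\bar\Psi>0$. We write $\langle\cdot\rangle_{p,\theta}$ for the mean under the probability measure proportional to $e^{-\theta x}K(x)^p\,\ddr x$.

\step{3} $\chi$ has a zero. Otherwise $\chi>0$ on $(-1,\infty)$, and \eqref{rec} gives, for all $p>0$,
\[
\langle x\rangle_{p,\theta}-\frac1\theta=-\frac{m'_p(\theta)}{m_p(\theta)}<\frac{\bar\Phi(\theta)}{\bar\Psi(\theta)} .
\]
Let $x_0:=\sup\{x:K(x)<K(\infty)\}\in(0,\infty]$. As $p\to\infty$, the left-hand side tends to $x_0$. Indeed, the measure escapes to infinity if $x_0=\infty$, and otherwise it converges, with its mean, to the law of $x_0+T/\theta$. So $\bar\Phi/\bar\Psi\ge x_0$. In particular $x_0<\infty$, and $K$ is bounded.

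By \eqref{sub}, $\bar v_1(\theta)\le\max(1,\theta e^{-\bar\Psi(1)})$. Hence, for some $c>0$ and all large $\theta$,
\[
\bar r_1(\theta)=\int_{\bar v_1(\theta)}^\theta\frac{\bar\Phi(q)}{\bar\Psi(q)}\,\ddr q\ge x_0\big(\theta-\bar v_1(\theta)\big)\ge c\,\theta .
\]
On the other hand, $K$ is bounded and $u(s,1)>0$ for all $s$, so $\PP(\zeta\le z)>0$ for all $z>0$. Then \eqref{key} gives $e^{-\bar r_1(\theta)}\ge\PP(\zeta\le K(c/2))\,e^{-c\theta/2}$. The two bounds are incompatible for large $\theta$.

\step{4} proof of \eqref{scale}. Let $\rho>0$ satisfy $\chi(\rho-1)=0$, so that $\bar\Phi m_\rho+\bar\Psi m'_\rho=0$. For integers $j\ge0$, put $n_j(\theta):=m_{\rho+j}(\theta)/m_\rho(\theta)=\langle K^j\rangle_{\rho,\theta}$. Then \eqref{rec} becomes
\[
\bar\Psi\,n_j'=-c_j\,n_{j-1},\qquad c_j:=-\chi(\rho+j-1),\quad j\ge1 .
\]
Since $K$ is positive and grows at most polynomially, for every $\delta>0$,
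\begin{equation}\label{conc}
\langle K^j\mathbf 1_{\{x>\delta\}}\rangle_{\rho,\theta}=O(e^{-\delta\theta/2})\quad\text{as }\theta\to\infty .
\end{equation}
Thus $n_j(\theta)\to a^j$, where $a:=K(0+)$. As $K$ is not constant, $n_1>a$. Therefore $c_1>0$, the integral $\omega(\theta):=\int_\theta^\infty\ddr q/\bar\Psi(q)$ is finite, and
\[
n_1=a+c_1\omega,\qquad n_2=a^2+c_2a\,\omega+\tfrac12c_1c_2\,\omega^2 .
\]

We claim that $a=0$. The two formulas give
\[
\langle(K-a)^2\rangle_{\rho,\theta}=(c_2-2c_1)a\,\omega+\tfrac12c_1c_2\,\omega^2 .
\]
By \eqref{conc}, the left-hand side is at most $(K(\delta)-a)c_1\omega+O(e^{-\delta\theta/2})$. By \eqref{sub}, $\omega(\theta)\ge1/(\bar\Psi(1)\theta)$ for $\theta\ge1$. Since $\delta$ is arbitrary, the left-hand side is $o(\omega)$ as $\theta\to\infty$, whence $(c_2-2c_1)a=0$. If $a>0$, then $c_2=2c_1$ and $n_2=n_1^2$, so $K$ would be constant. Hence $a=0$ and, by induction,
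\[
n_j=\frac{c_1\cdots c_j}{j!}\,\omega^j,\qquad j\ge1 .
\]

So the moments of $K/\omega(\theta)$ under $\langle\cdot\rangle_{\rho,\theta}$ do not depend on $\theta$. We check that they determine its law. Chebyshev's association inequality gives $m_1\le n_1$, and \eqref{sub} gives $\omega(\theta)=O(1/\theta)$ as $\theta\to0$. Thus
\[
e^{-1}K(1/\theta)\le m_1(\theta)\le c_1\omega(\theta)=O(1/\theta).
\]
So $K(x)=O(x)$ at $\infty$, and $K$ has an exponential moment under $\langle\cdot\rangle_{\rho,\theta}$. The law of $K/\omega(\theta)$ under this measure is therefore independent of $\theta$. It is the law of $W_\theta/\omega(\theta)$ biased by the $\rho$-th power, and \eqref{scale} follows.

\step{5} conclusion. Two non-decreasing right-continuous functions of $T$ with the same law coincide. So \eqref{scale} gives $K(x/\theta)=K(x)\omega(\theta)/\omega(1)$ for all $x,\theta>0$. Since $K$ is monotone and non-constant, $K(x)=K(1)x^\alpha$ with $\alpha>0$. As $m_p<\infty$ for all $p>-1$, we have $\alpha\le1$.

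Now $m_p(\theta)=K(1)^p\,\Gamma(1+\alpha p)\,\theta^{-\alpha p}$, and \eqref{rec} at $\theta=1$ yields
\[
\chi(p)=K(1)\big(\bar\Phi(1)-\alpha(p+1)\bar\Psi(1)\big)\frac{\Gamma(1+\alpha+\alpha p)}{\Gamma(1+\alpha p)} .
\]
As $p\to\infty$, $\ln|\chi(p)|/\ln p$ tends to $\alpha\in(0,1]$ if $\bar\Psi\equiv0$, and to $1+\alpha\in(1,2]$ otherwise. Hence $\chi$, and thereby the law of $\zeta$, determines $\alpha$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Theorem \ref{thm:direct}, (a) implies (b) and (c). Convergence in $\mathbb D$ implies convergence in law at time $0$ and at all but countably many times, so (b) implies (d). If (c) holds with limit $\zeta$, then (d) holds with $g_t(x)=1/(t\Phi(1/x))$ and $Z_s=s\zeta$.

Assume now (d), and let $G$ and $\zeta$ be given by Lemma \ref{lem:reduce}. We prove (a).

\step{1} $G$ is regularly varying. Let $K$ be a subsequential limit of $G(\cdot\,x)/G(x)$ as $x\to\infty$. By Lemmas \ref{lem:limit} and \ref{lem:rigid}, $K$ is either constant or a multiple of $x^{\alpha_0}$, where $\alpha_0\in(0,1]$ does not depend on the subsequence. In both cases $K$ is continuous, so $K(1)=1$.

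The limit points of $G(2x)/G(x)$ thus lie in $\{1,2^{\alpha_0}\}$. They form an interval because $G$ is continuous, so there is only one. Hence all the limits $K$ coincide, and $G$ is regularly varying with some index $\alpha\in[0,1]$.

\step{2} $G(1/\lambda)\Phi(\lambda)$ converges in $(0,\infty)$ as $\lambda\to0$. Put $\tau(\lambda):=G(1/\lambda)$ and $R_\lambda(s):=r_{s\tau(\lambda)}(\lambda)$. By \eqref{laplace}, \eqref{G} and Step 1,
\[
R_\lambda(s)\underset{\lambda\to0}{\longrightarrow}R(s):=-\ln\PP(T^\alpha/\zeta\ge s)
\]
at continuity points, and $R(0+)=0$. The derivative $R'_\lambda(s)=\tau(\lambda)\Phi(v_{s\tau(\lambda)}(\lambda))$ is monotone in $s$. For small $\lambda$, the functions $R_\lambda$ are all concave if $b\ge0$, and all convex if $b<0$. So $R$ is concave or convex on the open interval $J$ where it is finite. The convergence is locally uniform on $J$, and $R_\lambda'\to R'$ wherever $R$ is differentiable.

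Since $T^\alpha/\zeta$ is not constant, $R$ does not vanish identically on $J$. Choose $s_0\in J$ at which $R$ is differentiable with $R'(s_0)>0$. Put $\lambda':=v_{s_0\tau(\lambda)}(\lambda)$. Then $\Phi(\lambda')\sim R'(s_0)/\tau(\lambda)$, so $\lambda'\to0$. By \eqref{cocycle}, for small $w\ge0$,
\[
r_{w/\Phi(\lambda')}(\lambda')=R_\lambda\Big(s_0+\frac w{R'_\lambda(s_0)}\Big)-R_\lambda(s_0)\longrightarrow Q(w):=R\Big(s_0+\frac w{R'(s_0)}\Big)-R(s_0).
\]
As $\lambda'$ is a continuous function of $\lambda$, it runs through all small positive values. Therefore
\begin{equation}\label{Q}
r_{w/\Phi(\lambda)}(\lambda)\underset{\lambda\to0}{\longrightarrow}Q(w)\quad\text{uniformly for small }w\ge0,
\end{equation}
where $Q$ is concave or convex, $Q(0)=0$ and $Q'(0+)=1$.

The left-hand side of \eqref{Q} equals $R_\lambda\big(w/(\tau(\lambda)\Phi(\lambda))\big)$. Let $c\in[0,\infty]$ be a limit point of $\tau(\lambda)\Phi(\lambda)$. If $c=\infty$, then $Q(w)\le R(0+)=0$ for small $w>0$. If $c=0$, then $Q(w)\ge R(s_0)>0$ for small $w>0$. Both are impossible. So $Q(w)=R(w/c)$ for small $w$, and $c=R'(0+)$ is unique. Thus $\Phi(\lambda)\sim c/G(1/\lambda)$, and $\Phi$ is regularly varying at $0$ with index $\alpha$.

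\step{3} the limit of $k_\lambda$. The derivative in $w$ of the left-hand side of \eqref{Q} is $1/k_\lambda(w)$. Hence $k_\lambda(s)\to k(s):=1/Q'(s)$ at every small $s$ where $Q$ is differentiable, and $k(0+)=1$. In particular $\lambda_s\to0$. By \eqref{cocycle},
\[
r_{(s+wk_\lambda(s))/\Phi(\lambda)}(\lambda)=r_{s/\Phi(\lambda)}(\lambda)+r_{w/\Phi(\lambda_s)}(\lambda_s).
\]
Letting $\lambda\to0$ gives $Q(s+wk(s))=Q(s)+Q(w)$ for small $w$. The right-hand side is symmetric in $s$ and $w$, and $Q$ is strictly increasing near $0$. So $s+wk(s)=w+sk(w)$ for all small points of differentiability $s$ and $w$. This means that $(k(s)-1)/s$ is a constant $\gamma$. Since $k_\lambda$ is monotone, $k_\lambda(s)\to1+\gamma s$ for all small $s$, and $\HH_{\alpha,\gamma}$ holds.

By Theorem \ref{thm:direct} and Step 2, $\zeta$ has the law of $cM^{\alpha,\gamma}_1$. As $\zeta$ is not constant, $(\alpha,\gamma)\ne(1,0)$. This proves (a).

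\step{4} the form of $Z$. Suppose that the convergence in (d) holds in $\mathbb D$. With $g^0_t$ and $M^t$ as in the proof of Theorem \ref{thm:direct}, write $g_t=h_t\circ g^0_t$, where $h_t$ is non-decreasing. By Helly's theorem, $h_t$ converges pointwise along a sequence to a non-decreasing $h$ with values in $[-\infty,\infty]$.

Since $M_s:=M^{\alpha,\gamma}_s$ has no atom for $s>0$, the finite-dimensional laws of $h_t(M^t)$ at positive times converge along this sequence to those of $h(M)$. They agree with those of $Z$ outside a countable set of times. They then agree at all positive times, because $Z$ is right-continuous and $h(M)$ is continuous in probability on $(0,\infty)$. \qed

\subsection{Proof of Corollary \ref{cor}}

Each of (L) and (B) implies $f(x+1)\sim f(x)$, that is, the slow variation of $\Phi$. For $\kappa>1$, define $\ell_\kappa(x)$ by $f(x+\ell_\kappa(x))=f(x)/\kappa$. Iterating (B) gives $f(x+n/f(x))\sim f(x)$ for every $n$. So (B) is equivalent to $f(x)\ell_\kappa(x)\to\infty$ for all $\kappa>1$. Under (L), one has instead $f(x)\ell_\kappa(x)\to c(\kappa-1)$.

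Since $\Psi(q)/q\to b$, the integral in Proposition \ref{prop}-(iii) at $\lambda=e^{-x-\ell_\kappa(x)}$ equals $\ell_\kappa(x)/(|b|+o(1))$. If $b=0$, both (L) and (B) therefore imply $\HH_{0,0}$. If $b\ne0$, then (B) is equivalent to $\HH_{0,0}$. In that case we also have $\int_{e^{-x}}^{\lambda_0}\ddr q/\Psi(q)\sim x/b$. So by Proposition \ref{prop}-(ii), $\HH_{0,\gamma}$ with $\gamma\ne0$ is equivalent to (L) with $c=b/\gamma$. Finally, $\alpha>0$ is excluded when $b\ne0$ by Proposition \ref{prop}-(i). Theorems \ref{thm:direct} and \ref{thm:main} conclude the proof. \qed

\end{document}
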